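# Exact Cost of Computation from Belief Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning algorithms can propose low-cost protocols for a logic gate, but they do not reveal how far those protocols are from optimal. Optimal transport is exact when only the final distribution matters, but it ignores which input reaches which output. We solve the input-resolved problem for overdamped Langevin dynamics in a periodic box under full control of the potential. Given one spare coordinate, the least value of work plus weighted error equals the best bound from a Hamilton–Jacobi inequality in position and *belief*, the posterior probability of the correct output. This holds for every gate, storage potential, duration, and weight. It follows that the work–error frontier is convex and that strong duality holds. In any dimension of at least two, the error-free limit reduces to one static transport problem per output, and a static formula is accurate to $O(\epsilon\sqrt{\ln(1/\epsilon)})$ at error probability $\epsilon$. We apply the results to NOT, AND, and NAND gates.

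## I. Introduction

Every logic gate is a physical process, and running it in finite time generally costs more than Landauer's $k_BT\ln 2$ per erased bit [1]. Two questions follow: *what is the least work at a given speed and accuracy*, and *how can one tell that a protocol comes close to it?*

Stochastic thermodynamics [2] makes these questions precise. A particle stores information in the wells of a potential. A controller deforms the potential for a time $\tau$ and then restores it. The controller never sees the input, so a single potential must deliver each input to its own output.

Two lines of work address this problem. The first learns protocols from trajectories [3, 4]. Lyu, Ray, and Crutchfield [3] minimize a weighted sum of work and input-dependent error, using gradients from fluctuation response relations (FRR). Training gives upper bounds on this loss but does not identify its minimum. They also leave open whether the weighted problem is equivalent to minimizing work at fixed error.

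The second line uses optimal transport [5]. It gives the exact cost of erasure [6] and has been extended to multi-bit operations [7] and to sampling devices [8]. These results constrain only the final distribution. The cost of a computation depends on more than its marginals [9], so for a general gate they are only lower bounds. For a bit flip in a symmetric memory they give zero.

Here we determine the minimum of the loss of Ref. [3] for overdamped dynamics under full control. The approach has three benefits. (1) With one spare coordinate it is exact for every gate and error level, with no slow-driving or high-barrier approximation. (2) It turns the search for lower bounds into a concave maximization, whose feasible points certify trained protocols. (3) For reliable gates it reduces to a static formula that needs no spare coordinate.

Several ingredients have precedents. Beliefs serve as state variables in games of incomplete information [10]. Lifting a function to its graph underlies the calibration method [11], and relaxing maps to crossing flows goes back to Brenier [12]. Hidden states are known to enlarge the set of realizable maps [13].

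Section II derives the relation obeyed by beliefs. Section III states the results and treats examples, and the appendices complete the proofs. Throughout, $k_BT$ and the mobility equal $1$, $D$ is relative entropy, and $\mathcal W_2$ is the quadratic Wasserstein distance.

## II. Belief Transport Relation

Let the state $z$ lie in a flat torus $\mathbb T^m$ with arbitrary periods, and write $|z-z'|$ for the distance. The dynamics is

$$dz=-\nabla U(z,t)\,dt+\sqrt2\,dw_t. \tag{1}$$

A *protocol* is any $U$ that is smooth apart from finitely many jumps in time. Before $t=0$ and after $t=\tau$ it equals a smooth storage potential $V$. The particle starts in equilibrium, $p\propto e^{-V}$.

The density $\rho$ is smooth and positive. It satisfies $\partial_t\rho+\nabla\cdot(\rho u)=0$ with velocity $u=-\nabla U-\nabla\ln\rho$. The mean work, including jumps, is [2, 5]

$$W=D(\rho_\tau\|p)+\Sigma,\qquad \Sigma=\int_0^\tau\!\!\int\rho\,|u|^2\,dz\,dt, \tag{2}$$

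where $\Sigma$ is the dissipation.

Conversely, every smooth path of positive densities is generated by a protocol: solve $\nabla\cdot(\rho\nabla\theta)=-\partial_t\rho$ and set $U=-\theta-\ln\rho$. The resulting velocity $\nabla\theta$ is the $L^2(\rho)$ projection onto gradients of any field that transports $\rho$.

A *gate* is a measurable map $g$ that assigns a desired output $k\in\{1,\dots,K\}$ to each initial state. Output $k$ has probability $q_k>0$. The *belief* is the vector

$$f_k(z,t)=\Pr[\,g(z_0)=k\mid z_t=z\,]$$

in the probability simplex $\Delta$. Since $\rho f_k$ and $\rho$ obey the same Fokker–Planck equation,

$$\rho\,(\partial_tf+u\cdot\nabla f)=\nabla\cdot(\rho\nabla f). \tag{3}$$

For $t>0$ the belief is smooth in $z$ and lies in the interior of $\Delta$. As $t\to0$ it converges in mean to the vertex $e_{g(z)}$.

For a smooth function $\psi(z,f,t)$, put $\langle\psi\rangle_t=\int\rho\,\psi(z,f(z,t),t)\,dz$. Equation (3) and one integration by parts give the *belief transport relation*

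$$\frac{d}{dt}\langle\psi\rangle_t=\big\langle\partial_t\psi+\mathcal A_{u,G}\psi\big\rangle_t,\qquad G_i=\partial_if, \tag{4}$$

where

$$\mathcal A_{u,G}\psi=u\cdot\nabla_z\psi-\sum_{i=1}^m\Big(G_i\cdot\nabla_f\partial_i\psi+G_i\cdot\nabla_f^2\psi\,G_i\Big).$$

All derivatives of $\psi$ here are partial derivatives. The velocity $u$ appears in the dissipation (2), but the belief gradient $G$ does not. Diffusion can therefore move information at no cost, while also degrading it.

## III. Minimal Loss in Computations

Let $\ell_k(z)\ge0$ be a bounded, lower semicontinuous penalty for ending at $z$ when the desired output is $k$. Define the error, the loss, and the frontier by

$$\mathcal E=\mathbb E\big[\ell_{g(z_0)}(z_\tau)\big]=\langle f\cdot\ell\rangle_\tau,\qquad \mathcal L_\alpha=W+\alpha\mathcal E,\qquad W^*(\epsilon)=\inf\{W:\mathcal E\le\epsilon\}.$$

With a squared-distance penalty and $\alpha=\alpha_1/\alpha_W$, this is the loss of Ref. [3] divided by $\alpha_W$. If $\ell_k$ is the indicator of the complement of a closed region $B_k$, then $\mathcal E$ is the error probability.

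Call a smooth function $\psi$ on $\mathbb T^m\times\Delta\times[0,\tau]$ a *certificate* if

$$\partial_t\psi+\mathcal A_{u,G}\psi+|u|^2\ge0 \tag{5}$$

for all $u\in\mathbb R^m$ and all vectors $G_i$ tangent to $\Delta$. Taking $G$ large shows that certificates are concave in $f$. For one output bit, with $f$ a scalar and $\partial_f^2\psi<0$, condition (5) reads

$$\partial_t\psi\ \ge\ \frac{|\nabla_z\psi|^2}{4}+\frac{|\nabla_z\partial_f\psi|^2}{4\,|\partial_f^2\psi|}.$$

The first term on the right is the Hamiltonian of optimal transport. The second accounts for transport by diffusion.

To each certificate we attach the number

$$J_\alpha(\psi)=\mathbb E\,\psi(z_0,e_{g(z_0)},0)-\ln\!\int p\,e^{\lambda}\,dz,\qquad \lambda(z)=\max_{f\in\Delta}\big[\psi(z,f,\tau)-\alpha f\cdot\ell(z)\big].$$

Evaluating it requires no dynamics. The certificates form a convex set on which $J_\alpha$ is concave.

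For any protocol, Eqs. (4) and (5) and the Gibbs variational inequality give

$$\langle\psi\rangle_0-\Sigma\ \le\ \langle\psi\rangle_\tau\ \le\ \alpha\mathcal E+\int\lambda\rho_\tau\ \le\ \alpha\mathcal E+D(\rho_\tau\|p)+\ln\!\int p\,e^\lambda .$$

Hence every protocol and every certificate satisfy

$$\mathcal L_\alpha\ge J_\alpha(\psi). \tag{6}$$

Our main result is that nothing is lost in this bound. Say that the memory has a *spare coordinate* if $z=(x,y)\in\mathbb T^n\times\mathbb T^1$ with $n\ge1$, the storage potential is $V_\parallel(x)+V_\perp(y)$, and $g$ and $\ell$ depend only on $x$. A double well with one transverse direction is an example.

**Theorem 1.** *Suppose the memory has a spare coordinate. For every $\tau>0$ and $\alpha\ge0$,*

$$\inf_U\mathcal L_\alpha=\sup_\psi J_\alpha(\psi). \tag{7}$$

*For every $\epsilon>\inf_U\mathcal E$,*

$$W^*(\epsilon)=\sup_{\alpha\ge0}\Big[\inf_U\mathcal L_\alpha-\alpha\epsilon\Big]. \tag{8}$$

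*In particular, the frontier is convex and strong duality holds.*

The spare coordinate lets the controller divide the ensemble into thin layers, each with its own potential, and re-sort them at vanishing cost. Layers with different beliefs can then occupy the same $x$. This makes the control problem convex and makes every pair $(u,G)$ available at every point $(x,f)$. Appendices A and B give the proof.

We turn next to reliable gates. Let $\mathcal E$ be the error probability for closed regions $B_k$ that have positive volume and overlap only in null sets. Let $p^{(k)}$ be $p$ conditioned on $g=k$, and define the static convex problem

$$W_{\rm st}(\epsilon)=\min\Big\{D\Big(\sum_kq_k\rho_k\Big\|p\Big)+\frac1\tau\sum_kq_k\mathcal W_2^2(p^{(k)},\rho_k)\ :\ \sum_kq_k\rho_k(B_k^c)\le\epsilon\Big\}.$$

Write $R$ for the diameter of the torus and $h$ for the binary entropy. Write $I=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the standard normal distribution function. As $\epsilon\to0$, $I(\epsilon)\sim\epsilon\sqrt{2\ln(1/\epsilon)}$.

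**Theorem 2.** *Let $m\ge2$, with or without a spare coordinate. For $K\ge2$ and $0<\epsilon\le1/2$,*

$$0\le W_{\rm st}(\epsilon)-W^*(\epsilon)\le\min\Big\{h(\epsilon)+\epsilon\ln(K-1),\ \ KR\sqrt{2/\tau}\;I(\epsilon)\Big\}. \tag{9}$$

*For $K=1$ the gap is zero. In all cases,*

$$W^*(0^+)=\sum_kq_k\Big\{\ln q_k+\min_{\rho(B_k)=1}\Big[D(\rho\|p)+\frac{\mathcal W_2^2(p^{(k)},\rho)}{\tau}\Big]\Big\}. \tag{10}$$

Appendix C gives the proof. The case $K=1$ is the known erasure result [6, 7]. Equation (10) says that each output class can follow its own optimal transport even when the routes of different classes cross.

For deep wells the formula becomes explicit. Let the storage potential be $\beta V_0$, possibly with a spare coordinate added. Suppose $V_0\ge0$ has exactly one zero $x_b$ in the interior of each logical region $B_b$ and no other zeros. Let $g$ be constant on each region, and let the weight of region $b$ tend to $p_b>0$ as $\beta\to\infty$.

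In Eq. (10), $D(\rho\|p)\ge-\ln p(B_k)$, with equality for $p$ conditioned on $B_k$. Bounded relative entropy also forces $\rho$ to concentrate at $x_k$. Therefore

$$W^*(0^+)\ \longrightarrow\ \sum_kq_k\ln\frac{q_k}{p_k}+\frac1\tau\sum_bp_b\,|x_b-x_{g(b)}|^2. \tag{11}$$

The examples below use periods of at least $4$.

*Example: Overdamped Bit Flip.* Take symmetric deep wells at $x=\pm1$ and one transverse coordinate. Equation (11) gives a least work of $4/\tau$. Carrying the wells around a half circle at fixed separation, the spatial flip analyzed in Ref. [14], costs $\pi^2/\tau$. The saving comes from stiffening the wells so that they can pass close to each other. The constant-velocity estimate used in Ref. [3] to benchmark an underdamped flip is thus exactly attainable, as an infimum, without inertia.

*Example: AND and NAND.* Store two bits in four equal deep wells at $(\pm1,\pm1)$, and write the output in the diagonal wells $00$ and $11$. Equation (11) gives

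$$W^*_{\rm AND}=\tfrac34\ln3+\frac2\tau,\qquad W^*_{\rm NAND}=\tfrac34\ln3+\frac6\tau .$$

Constraining only the final distribution, as in Ref. [7], gives the first value for both gates. In this encoding NAND must also exchange the wells $00$ and $11$, which triples its finite-time cost.

*Example: Thermal Assistance.* The static formula is not exact at every error level. Consider a bit flip with a finite barrier. The idle protocol $U=V$ does no work, yet thermal hopping gives it an error $\epsilon_0<1$. Hence $W^*(\epsilon_0)=0$. In contrast $W_{\rm st}(\epsilon_0)>0$, because zero static cost forces $\rho_k=p^{(k)}$, whose error is $1$. The belief variable in Theorem 1 accounts for this difference.

## IV. Discussion and Conclusion

We determined the minimum of a work-plus-error loss for arbitrary gates in overdamped memories with a spare coordinate. The minimum is the value of a concave maximization. For reliable gates in two or more dimensions it reduces to optimal transport resolved by output.

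The results complement FRR training [3]. For any trained protocol on the torus, $\mathcal L_\alpha-J_\alpha(\psi)$ bounds its distance from the global optimum, whatever family of potentials was used. Under the hypotheses of Theorem 1 this gap can be made arbitrarily small, and the weighted loss determines the whole frontier through Eq. (8).

The scope has limits. We treated overdamped dynamics in a periodic box of arbitrary size. The infima are approached by increasingly fine and stiff potentials, and we gave no rate. A restricted family, such as the quartic potentials of Ref. [3], may have a higher and nonconvex frontier, so we have not explained the transition observed there. Open directions include removing the spare coordinate from Theorem 1, bounding the stiffness, and constructing certificates in phase space.

## Appendix A: Steering Many Populations with One Potential

**Lemma 1.** *Let $\varrho_j\ge0$ and $\varrho_j^*>0$ be finitely many smooth time-dependent probability densities, both transported by a smooth field $u_j$. Suppose the supports of the $\varrho_j$ are disjoint at each time, and that $u_j=\nabla\theta$ on the support of $\varrho_j$ for one smooth $\theta$.*

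*Put $\varrho_j^\eta=(1-\eta)\varrho_j+\eta\varrho_j^*$. Let $P_j$ be the path law of the diffusion with drift $u_j+\nabla\ln\varrho_j^\eta$ and marginals $\varrho_j^\eta$. For probability weights $\omega_j$, the protocol generating $\rho=\sum_j\omega_j\varrho_j^\eta$ has*

$$\Sigma\le\sum_j\omega_j\iint\varrho_j^\eta|u_j|^2,$$

*and the total variation distance between its path law and $\sum_j\omega_jP_j$ vanishes as $\eta\to0$.*

*Proof.* The field $\bar u=\sum_j\omega_j\varrho_j^\eta u_j/\rho$ transports $\rho$, and the protocol's velocity $u$ is its projection onto gradients. Jensen's inequality gives the bound on $\Sigma$.

For a family of fields $v_j$, write $\|v_j\|^2=\sum_j\omega_j\iint\varrho_j^\eta|v_j|^2$. By assumption $\|u_j-\nabla\theta\|=O(\sqrt\eta)$. Averaging and projection are contractions that fix $\nabla\theta$, so $\|u-\nabla\theta\|=O(\sqrt\eta)$. Hence $\|u_j-u\|\to0$.

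Let $\mathcal F(\varrho)=\iint|\nabla\varrho|^2/\varrho$, which is finite for smooth $\varrho\ge0$. Expanding the square gives

$$\|\nabla\ln\varrho_j^\eta-\nabla\ln\rho\|^2=\sum_j\omega_j\mathcal F(\varrho_j^\eta)-\mathcal F(\rho).$$

The functional $\mathcal F$ is convex, lower semicontinuous, and additive over disjoint supports. The right side therefore tends to zero.

The drifts thus agree in mean square as $\eta\to0$. By Girsanov's formula, the relative entropy of $P_j$ with respect to the protocol started from $\varrho_j^\eta$ tends to zero. Pinsker's inequality and averaging over $j$ finish the proof. ∎

**Lemma 2.** *Let $m\ge2$ and $T>0$, and let $\kappa$ be a coupling of smooth positive densities $\rho$ and $\rho'$. There is a sequence of protocols of duration $T$ that carry $\rho$ exactly to $\rho'$, whose laws of $(z_0,z_T)$ converge weakly to $\kappa$, and for which*

$$\limsup\Sigma\le T^{-1}\!\int|z-z'|^2\,d\kappa .$$

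*Proof.* We use two known facts. First, smooth positive densities can be joined in time $s$ by a smooth positive path with $\Sigma$ arbitrarily close to $\mathcal W_2^2/s$ [15].

Second, the time reversal of Eq. (1) has drift $-u+\nabla\ln\rho$. Subtracting the backward equation from the forward one gives the displacement $\int u\,dt+(w_s-\bar w_s)/\sqrt2$, where $w$ and $\bar w$ are Wiener processes [16]. Thus

$$\big(\mathbb E|z_s-z_0|^2\big)^{1/2}\le\sqrt{s\Sigma}+\sqrt{2ms}. \tag{A1}$$

Fix a small $s$ and approximate $\kappa$ by $\sum_j\omega_j\delta_{(a_j,a_j')}$. During $[s,T-s]$, move point $j$ at constant velocity $u_j$ along a shortest segment from $a_j$ to $a_j'$. The relative position of any two points traces a segment. Since $m\ge2$, an arbitrarily small perturbation of the endpoints makes all these segments miss the period lattice, so the points never meet.

Apply Lemma 1 with $\varrho_j$ a narrow bump riding on point $j$, with $\varrho_j^*$ uniform, and with $\theta$ affine near each bump. The dissipation is at most $(T-2s)\sum_j\omega_j|u_j|^2$, and the endpoint law approximates $\kappa$.

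Make these approximations fine enough that the densities at times $s$ and $T-s$ lie within $s$ of $\rho$ and $\rho'$ in $\mathcal W_2$. Join them to $\rho$ and $\rho'$ by the first fact, at dissipation at most $2s$ each. By Eq. (A1), these two stages displace the particle by $O(\sqrt s)$. Now let $s\to0$. ∎

*Replacement principle.* The marginals in Lemma 2 are fixed. Approximation in $L^1$ therefore shows that $\mathbb E[a(z_0)b(z_T)]$ converges for all bounded measurable $a$ and $b$. Suppose a Markov chain of stages contains an ideal jump with coupling $\kappa$. Its error has the form $\sum_k\mathbb E[a_k(z)b_k(z')]$, where $a_k$ is the belief before the jump and $b_k$ is the expected penalty after it. The jump can thus be replaced by a protocol with an arbitrarily small change in error. Several jumps are replaced one at a time.

## Appendix B: Attaining the Bound

Fix $\epsilon\ge0$ and a compact interval $[\alpha_-,\alpha_+]\subset[0,\infty)$. With $\alpha$ ranging over this interval, we prove

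$$\Lambda:=\inf_U\max_\alpha\big[W+\alpha(\mathcal E-\epsilon)\big]\le\sup_{\alpha,\psi}\big[J_\alpha(\psi)-\alpha\epsilon\big]. \tag{B1}$$

For a one-point interval, Eqs. (B1) and (6) give Eq. (7).

To obtain Eq. (8), call its right side $d(\epsilon)$. Then $d\le W^*$, and $d$ is convex and finite, hence continuous, above $\inf_U\mathcal E$. Take $\epsilon'$ between $\inf_U\mathcal E$ and $\epsilon$, and use the interval $[0,A]$. Equations (B1) and (6) give protocols with $W+A(\mathcal E-\epsilon')_+\le d(\epsilon')+1/A$. Since $W\ge0$, these have $\mathcal E\le\epsilon$ for large $A$. Thus $W^*(\epsilon)\le d(\epsilon')$, and we let $\epsilon'\uparrow\epsilon$.

It suffices to prove Eq. (B1) for continuous $\ell$. Otherwise, take continuous penalties increasing to $\ell$. Their near-optimal protocols have bounded work, by comparison with the idle protocol. They therefore have bounded $D(\rho_\tau\|p)$ and uniformly integrable final densities, so the values of $\Lambda$ converge. The right side of Eq. (B1) increases with the penalty.

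From now on $p$ denotes the equilibrium law of $x$, and $p_\perp$ that of $y$. We write $\Omega=\mathbb T^n\times\Delta$ and $\mu[\phi]=\int\phi\,d\mu$.

### 1. Plans

Fix an integer $N$ and put $s=\tau/(N+1)$. A *layer* consists of a smooth static potential on $\mathbb T^n$, a smooth positive initial density, and a smooth initial *nominal belief* $F:\mathbb T^n\to\Delta$. It runs for time $s$, with $F$ evolving by Eq. (3). Equivalently, $F(x_s,s)=\mathbb E[F(x_0,0)\mid x_s]$.

Let $\mu$ and $\mu'$ be a layer's initial and final laws of $(x,F)$. Let $\mathcal C$ be the weakly closed convex hull of all triples $(\mu,\mu',c)$ from layers whose dissipation is at most $c\le1$. This set is compact. It contains every *waiting triple* $(\mu,\mu,0)$, because equilibrium in a narrow well with constant $F$ approximates a point mass.

Next we fix a slightly blurred initial law. For small $\sigma>0$, define

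$$S\phi(x,f)=\mathbb E\,\phi\big(x+\xi,\ (1-\sigma)f+\sigma f'\big).$$

Here $\xi$ has a smooth symmetric density $b$ supported in $|\xi|\le\sigma$. The independent vector $f'$ has a smooth density compactly supported in the interior of $\Delta$. The operator $S$ maps $L^1(\Omega)$ boundedly into every $C^r(\Omega)$.

Let $\mu_0$ be the law of $(x,e_{g(x)})$ under $p$, and let $\gamma=\sqrt\sigma$. Since $(p*b)/p=1+O(\sigma)$, the function $r=p-(1-\gamma)\,p*b$ lies between $\gamma p/2$ and $2\gamma p$. Set

$$\nu=(1-\gamma)S^*\mu_0+r\otimes\mathrm{Unif}(\Delta).$$

Its $x$-marginal is $p$, and its density is bounded below by a positive constant depending on $\sigma$. Continuity of translation in $L^1$ gives

$$\nu\big[\,|F-e_{g(x)}|_1\big]=o(1). \tag{B2}$$

Here and below, $o(1)$ vanishes as $\sigma\to0$, uniformly in $N$.

A *plan* is a sequence of $N$ triples $(\mu_i,\mu_i',c_i)\in\mathcal C$ with $\mu_1=\nu$ and $\mu_{i+1}=\mu_i'$. Writing $\bar\rho$ for the $x$-marginal of $\mu_N'$, its value is

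$$\sum_ic_i+D(\bar\rho\|p)+\max_\alpha\alpha\big(\mu_N'[f\cdot\ell]-\epsilon\big).$$

Let $v$ be the least value of a plan. It is finite because waiting is allowed.

### 2. Realizing a plan

We claim that

$$\Lambda\le v+o(1). \tag{B3}$$

Fix a plan of finite value and a small $\delta$. Approximate each triple by a finite mixture of layers. We can arrange that all laws that should match are within $\delta$ in $\mathcal W_2$, and that the total dissipation is at most $\sum_ic_i+\delta$. By mollification, choose a smooth positive $\rho_{\rm fin}$ within $\delta$ of $\bar\rho$ with $D(\rho_{\rm fin}\|p)\le D(\bar\rho\|p)+\delta$.

*An ideal chain.* Start with $(x,F)\sim\nu$. In each step the particle belongs to one layer $j$ and follows its dynamics. Before each step, draw the new pair $(j,x)$ from a coupling that moves $(x,F)$ by at most $\delta$ in root mean square. After the last step, jump to $\rho_{\rm fin}$, moving $x$ by $O(\delta)$.

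Let $f$ be the true belief given $(j,x)$. Within a step, $f$ and $F$ evolve by the same conditional expectation, which cannot increase $\mathbb E|f-F|_1$. At a jump, $f$ again evolves by conditional expectation while $F$ moves by $O(\delta)$. So $\mathbb E|f-F|_1$ grows by $O(\delta)$ per jump. By Eq. (B2) and the continuity of $\ell$, the chain's error is at most $\mu_N'[f\cdot\ell]+o(1)$, up to a term that vanishes with $\delta$.

*Storing the layer index in $y$.* Divide the $y$-circle into arcs of length at most $\delta$. For each step choose smooth densities $\kappa_j(y)$ with disjoint supports, each giving every arc its $p_\perp$-mass. Let layer $j$ have density $\rho_j$ and velocity $\nabla_x\theta_j$. Apply Lemma 1 with

$$\varrho_j=\rho_j(x,t)\kappa_j(y),\qquad\varrho_j^*=\rho_j(x,t)p_\perp(y),\qquad\theta=\sum_j\chi_j(y)\theta_j(x,t).$$

The $\chi_j$ are disjointly supported cutoffs equal to $1$ near the support of $\kappa_j$, and $u_j=(\nabla_x\theta_j,0)$. Under $P_j$, the coordinate $x$ follows layer $j$. The coordinate $y$ diffuses independently with stationary law $(1-\eta)\kappa_j+\eta p_\perp$.

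At each jump, redraw $y$ from the new layer's law within its current arc. At the beginning and end use $p_\perp$. Each jump then couples two smooth positive densities of $z$ with mean square displacement $O(\delta^2)$.

The coordinate $y$ identifies $j$ with probability at least $1-\eta$. Forgetting $j$, by resampling it from its conditional law given $z$ between stages, therefore changes the chain by $O(N\eta)$ in total variation. This leaves a Markov chain in $z$ alone.

*Passing to a protocol.* Replace the $N$ layered stages by the protocols of Lemma 1. Replace the $N+1$ jumps by protocols of Lemma 2, each lasting $s/(N+1)$. The total duration is $\tau$ and the final density is $\rho_{\rm fin}\otimes p_\perp$. At fixed $N$, the jumps dissipate $O(\delta^2)$, up to an arbitrarily small excess. Letting $\eta\to0$ and then $\delta\to0$ in Eq. (2) proves Eq. (B3).

### 3. Multipliers

Take continuous functions $\psi_0,\dots,\psi_N$ on $\Omega$, a continuous function $\lambda$ on $\mathbb T^n$, and a weight $\alpha$. For $N$ unconstrained triples in $\mathcal C$ and a further probability law $\bar\mu$ on $\Omega$, consider

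$$\nu[\psi_0]-\ln p[e^\lambda]-\alpha\epsilon+\sum_{i=1}^N\big(c_i+\mu_i'[\psi_i]-\mu_i[\psi_{i-1}]\big)+\bar\mu[\lambda+\alpha f\cdot\ell-\psi_N].$$

Maximizing over the $\psi_i$ enforces the plan constraints and $\bar\mu=\mu_N'$. Maximizing over $\lambda$ produces the relative entropy. The min–max value is therefore $v$.

The expression is continuous and affine in the triples and $\bar\mu$, which range over a compact convex set. It is continuous and concave in the multipliers. Sion's theorem [17] lets us exchange minimum and supremum, so some multipliers give a minimum of at least $v-1/N$.

Adding constants to $\lambda$ or to any $\psi_i$ leaves the expression unchanged. Normalize so that $p[e^\lambda]=1$, and so that the last term and each summand have minimum zero. Then

$$\mu'[\psi_i]-\mu[\psi_{i-1}]+c\ge0\quad\text{on }\mathcal C, \tag{B4}$$

$$\psi_N\le\lambda+\alpha f\cdot\ell,\qquad\nu[\psi_0]-\alpha\epsilon\ge v-1/N. \tag{B5}$$

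The waiting triples give

$$\psi_0\le\dots\le\psi_N\le M:=\lambda_++\alpha_+\|\ell\|_\infty,\qquad p[M]\le1+\alpha_+\|\ell\|_\infty .$$

Since $v\ge-\alpha_+\epsilon$, Eq. (B5) bounds $\nu[M-\psi_0]$. The density of $\nu$ is bounded below, so all the $\psi_i$ are bounded in $L^1(\Omega)$. Hence the $S\psi_i$ are bounded in every $C^r$, with constants that depend on $\sigma$ but not on $N$ or $i$.

The $r$ part of $\nu$ contributes at most $2\gamma\,p[M]$ to $\nu[\psi_0]$. With Eqs. (B3) and (B5), this gives

$$\mu_0[S\psi_0]-\alpha\epsilon\ge\Lambda-o(1)-O(1/N). \tag{B6}$$

Uniform continuity of $\ell$ and Jensen's inequality give

$$S\psi_N\le\lambda*b+\alpha f\cdot\ell+o(1),\qquad p[e^{\lambda*b}]\le(p*b)[e^\lambda]\le1+o(1). \tag{B7}$$

### 4. From multipliers to a certificate

Translating a layer and replacing $F$ by $(1-\sigma)F+\sigma f'$ gives another layer with the same dissipation. So Eq. (B4) also holds for the $S\psi_i$. Define $\Psi_N(t)=S\psi_i$ for $(i-1)s<t\le is$.

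Fix a layer's potential and initial data. For large $N$ its dissipation is below $1$. Expand Eq. (B4) to first order in $s$ using Eq. (4). For $s<t\le Ns$,

$$\Big\langle\frac{\Psi_N(t)-\Psi_N(t-s)}{s}+\mathcal A_{u,G}\Psi_N(t)+|u|^2\Big\rangle\ge-Cs. \tag{B8}$$

The average uses the layer's initial density, velocity, and profile $F$, with $G=\nabla F$. The constant $C$ depends only on the layer and on $\sigma$.

Convolve $\Psi_N$ in time with a smooth probability kernel supported in $[-\zeta,\zeta]$. By Arzelà–Ascoli, a subsequence converges with all derivatives on $\Omega\times[2\zeta,\tau-2\zeta]$ to a function $\Psi$. We may assume that the weights $\alpha$ converge too. Equation (B8) becomes

$$\big\langle\partial_t\Psi+\mathcal A_{u,G}\Psi+|u|^2\big\rangle\ge0 .$$

A layer can have any smooth positive initial density $\rho$ and any smooth gradient velocity $\nabla\theta$, by choosing the potential $-\theta-\ln\rho$. It can also have any smooth profile $F$. Prescribe $\nabla\theta$, an interior value of $F$, and $\nabla F$ at one point, and concentrate $\rho$ there. This shows that $\Psi$ satisfies Eq. (5) pointwise, and by continuity up to the boundary of $\Delta$. In particular $\Psi$ is concave in $f$.

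The function $\tilde\Psi=\Psi-\sigma|f|^2$ also satisfies Eq. (5), and it is uniformly concave in $f$. Its derivatives in $(x,f)$ are bounded independently of $\zeta$. Hence

$$H:=\sup_{u,G}\big(-\mathcal A_{u,G}\tilde\Psi-|u|^2\big)\le H_\sigma,\qquad\partial_t\tilde\Psi\ge H,$$

for a constant $H_\sigma\ge0$ independent of $\zeta$. Set

$$\psi(x,f,t)=\tilde\Psi\big(x,f,\,2\zeta+(1-4\zeta/\tau)\,t\big)+4\zeta H_\sigma t/\tau .$$

Then $\partial_t\psi\ge(1-4\zeta/\tau)H+(4\zeta/\tau)H_\sigma\ge H$. The $y$ direction adds only nonnegative terms to Eq. (5), by concavity. So $\psi$ is a certificate.

Finally, $S\psi_0\le\Psi_N(t)\le S\psi_N$ for all $t$. Equations (B6) and (B7) therefore pass through the convolution and the uniform limit, and give

$$J_\alpha(\psi)-\alpha\epsilon\ge\Lambda-o(1)-4\zeta H_\sigma .$$

Letting $\zeta\to0$ and then $\sigma\to0$ proves Eq. (B1). ∎

## Appendix C: Reliable Gates

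The minimum defining $W_{\rm st}$ exists by weak compactness and lower semicontinuity. The same properties give $W_{\rm st}(\epsilon)\to W_{\rm st}(0)$ as $\epsilon\to0$. At $\epsilon=0$ the $\rho_k$ are mutually singular, so the relative entropy splits and $W_{\rm st}(0)$ is the right side of Eq. (10). It remains to bound the gap.

*Upper bound on $W^*$.* Take a minimizer $(\rho_k)$. Mix in a small amount of $p$ conditioned on $B_k$, so that the error is strictly below $\epsilon$. Then mollify with a narrow positive kernel. The error stays below $\epsilon$, and the objective rises arbitrarily little.

Let $\kappa_k$ be an optimal coupling of $p^{(k)}$ and $\rho_k$. Apply Lemma 2 and the replacement principle to $\kappa=\sum_kq_k\kappa_k$ with $T=\tau$. Equation (2) gives $W^*(\epsilon)\le W_{\rm st}(\epsilon)$.

*Lower bound on $W^*$.* Take any protocol with error at most $\epsilon$, and let $\rho_k$ be the law of $z_\tau$ given $g(z_0)=k$. Kantorovich duality and the Hopf–Lax formula [18], followed by mollification, give

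$$\frac{\mathcal W_2^2(p^{(k)},\rho_k)}\tau=\sup_{\varphi_k}\Big[\int\varphi_k(z,0)\,p^{(k)}-\int\varphi_k(z,\tau)\,\rho_k\Big].$$

The supremum is over smooth $\varphi_k$ with $\partial_t\varphi_k\ge|\nabla\varphi_k|^2/4$ and $|\nabla\varphi_k|\le2R/\tau$.

Set $\psi=\sum_kf_k\varphi_k+\chi(f,t)$. Write $G^k\in\mathbb R^m$ for the $k$th components of the $G_i$, so that $\sum_kG^k=0$. We use two choices of $\chi$.

For $\chi=-\sum_kf_k\ln f_k$, the left side of Eq. (5) is at least

$$\sum_kf_k\,\big|u-G^k/f_k+\tfrac12\nabla\varphi_k\big|^2\ge0 .$$

The second choice is $\chi=c(t)\sum_kI(f_k)$ with $c(t)=R\sqrt{2t}/\tau$. This use of the Gaussian isoperimetric function follows Ref. [19]. Since $II''=-1$, minimizing over $u$ and over each $G^k$ separately bounds the left side of Eq. (5) below by

$$\sum_kI(f_k)\Big(c'-\frac{|\nabla\varphi_k|^2}{4c}\Big).$$

This is nonnegative because $cc'=R^2/\tau^2$.

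Both choices of $\chi$ are continuous, vanish at the vertices of $\Delta$, and are smooth in its interior for $t>0$. That suffices to integrate Eq. (4). Optimizing over the $\varphi_k$ gives

$$\Sigma\ge\frac1\tau\sum_kq_k\mathcal W_2^2(p^{(k)},\rho_k)-\langle\chi\rangle_\tau,$$

and so $W\ge W_{\rm st}(\epsilon)-\langle\chi\rangle_\tau$.

For the first choice, $\langle\chi\rangle_\tau$ is the conditional entropy of $g(z_0)$ given $z_\tau$. It vanishes for $K=1$. Otherwise Fano's inequality bounds it by $h(\epsilon)+\epsilon\ln(K-1)$.

For the second choice, $\langle\min(f_k,1-f_k)\rangle_\tau$ is the least error of any test of whether $g(z_0)=k$, so it is at most $\epsilon$. The function $I$ is concave, symmetric about $1/2$, and increasing on $[0,1/2]$. Hence $\langle\chi\rangle_\tau\le KR\sqrt{2/\tau}\,I(\epsilon)$. This proves Eq. (9) and Theorem 2. ∎

## References

1. R. Landauer, IBM J. Res. Dev. **5**, 183 (1961).
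2. U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).
3. J. Lyu, K. J. Ray, and J. P. Crutchfield, *Optimal computation from fluctuation responses*, arXiv:2510.03900.
4. S. Whitelam, *Evolutionary design of thermodynamic logic gates and their heat emission*, arXiv:2602.13410.
5. E. Aurell, C. Mejía-Monasterio, and P. Muratore-Ginanneschi, Phys. Rev. Lett. **106**, 250601 (2011); E. Aurell *et al.*, J. Stat. Phys. **147**, 487 (2012).
6. K. Proesmans, J. Ehrich, and J. Bechhoefer, Phys. Rev. Lett. **125**, 100602 (2020).
7. J. Klinger and G. M. Rotskoff, *Minimally dissipative multi-bit logical operations*, arXiv:2506.24021.
8. A. Rolandi *et al.*, *Energy-time-accuracy tradeoffs in thermodynamic computing*, arXiv:2601.04358.
9. P. Faist, F. Dupuis, J. Oppenheim, and R. Renner, Nat. Commun. **6**, 7669 (2015).
10. R. J. Aumann and M. Maschler, *Repeated Games with Incomplete Information* (MIT Press, 1995).
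11. G. Alberti, G. Bouchitté, and G. Dal Maso, Calc. Var. **16**, 299 (2003).
12. Y. Brenier, J. Amer. Math. Soc. **2**, 225 (1989).
13. J. A. Owen, A. Kolchinsky, and D. H. Wolpert, New J. Phys. **21**, 013022 (2019).
14. S. Dago and L. Bellon, Phys. Rev. E **108**, L022101 (2023).
15. J.-D. Benamou and Y. Brenier, Numer. Math. **84**, 375 (2000); F. Otto and M. Westdickenberg, SIAM J. Math. Anal. **37**, 1227 (2005).
16. U. G. Haussmann and E. Pardoux, Ann. Probab. **14**, 1188 (1986); T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).
17. M. Sion, Pacific J. Math. **8**, 171 (1958).
18. C. Villani, *Topics in Optimal Transportation* (AMS, 2003).
19. D. Bakry and M. Ledoux, Invent. Math. **123**, 259 (1996).
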